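\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{xcolor}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}

\title{Building Blocks for Toric Toggling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Defant, Joseph, Macauley, and McDonough classified the dynamics of toggling
independent sets around a cycle graph by pairs of cyclic words, called slithers
and co-slithers. We give a short, self-contained proof of their classification.
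An orbit is written as one binary sequence and cut into blocks, each described by
three integers. A round of toggles only moves these integers around, and this
yields every orbit in closed form. The torsor structures for the snake and
ouroboros groups, the orbit sizes, and the possible periods of the sum vector all
follow.
\end{abstract}

\keywords{Dynamical algebraic combinatorics, independent set, toggle, snake group,
torsor, cyclic word}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{A motivating example}\label{subsec:example}

Write an independent set of the cycle graph $\calc_n$ as a binary string of length
$n$. To \emph{toggle} a vertex is to give it the value $1$ if it and its neighbors
are all $0$, and the value $0$ otherwise. Let $\tau$ toggle the vertices
$1,\dots,n$ in that order. The first example of Defant, Joseph, Macauley, and
McDonough \cite{DJMM} is the $\tau$-orbit for $n=12$ that begins
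\[
101010001010,\qquad 000001000001,\qquad 010100101000,\qquad 000010000101,\qquad\dots.
\]
Joining these strings end to end gives a sequence of period $45$, the
\emph{ticker tape}. Let us forget where the strings were joined, and cut the tape
instead in front of every $1$ that follows two $0$s. Each piece consists of some
number $a$ of copies of $10$, then a $1$, and then $2b+2+e$ zeros, where
$e\in\{0,1\}$. Figure~\ref{fig:example} shows one period.

\begin{figure}[!ht]
\[
\begin{array}{c|cccccc}
i & 0&1&2&3&4&5\\
\text{block} & 10101000 & 101000000 & 100000 & 1010100 & 1010000000 & 10000\\ \hline
a_i & 2&1&0&2&1&0\\
b_i & 0&2&1&0&2&1\\
e_i & 1&0&1&0&1&0
\end{array}
\]
\caption{Our running example: a ticker tape for $\calc_{12}$, cut into blocks.}
\label{fig:example}
\end{figure}

The sequence $a$ has period $3$, the sequence $e$ has period $2$, and
$b_i=a_{i+2}$. We will see that every tape behaves in this way: for some
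$\alpha\geq1$, the sequence $a$ repeats after $2\alpha-1$ terms, $e$ repeats after
$\alpha$ terms, and $b_i=a_{i+\alpha}$. The only other constraint is one linear
equation, which records the value of $n$. The classification theorem of
\cite{DJMM} matches tapes with certain pairs of cyclic words, and these two words
turn out to be $a$ and $e$, read in a different order.

In Section~\ref{sec:tapes}, we prove the description just given. In
Section~\ref{sec:classification}, we deduce the torsor theorem for the snake group
(Proposition~\ref{prop:torsor}) and our main goal, the classification
(Theorem~\ref{thm:main}). The next two sections are applications:
Section~\ref{sec:finite} treats orbit sizes and ouroboros groups, and
Section~\ref{sec:sums} determines the possible periods of the sum vector.
Section~\ref{sec:conclusion} closes with a question. No result of \cite{DJMM} is
used in any proof. We keep the terminology of that paper and cite its statements
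by their numbers in the arXiv version.

\subsection{Why cut the tape into blocks?}

Toggles were introduced for order ideals by Cameron and Fon-Der-Flaass \cite{CF},
and Striker \cite{Striker} extended them to arbitrary families of sets. Joseph and
Roby \cite{JR} studied independent sets of a path. Following an idea of Haddadan
\cite{Haddadan}, they split the $1$s of an orbit into \emph{snakes}, and they
matched orbits with cyclic compositions into parts $1$ and $2$. Hanaoka and
Sadahiro \cite{HS} later generalized this work.

The results for the cycle were announced in \cite{AUTOMATA,FPSAC} and proved in
\cite{DJMM}; we know of no other approach to them. The argument there is
two-dimensional. It checks on local configurations that two maps on the $1$s
commute, proves transitivity in a universal cover, and makes a further case check
to show that all snakes have one shape. It then develops algorithms that read the
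two cyclic words from a row of the orbit, and finally inverts those algorithms.

Those algorithms \cite[Propositions~3.6 and~3.7]{DJMM} already extract
$\lfloor z/2\rfloor-1$ and the parity of $z$ from a gap of $z\geq2$ zeros, and
they are the source of our $b$ and $e$. What we add is the rule by which toggling
acts on the triples $(a,b,e)$ (Lemma~\ref{lem:block}). It comes from writing one
word under another, and it replaces all of the steps above. Since it is an
equivalence, the two directions of the classification are proved together.

The recurrence that we solve also governs the losing positions of the subtraction
game with moves $1$, $n-1$, and $n$. Mikl\'os and Post \cite{MP} studied
subtraction games with arbitrary initial values. For games with two moves, one of
which is $1$, they likewise describe all solutions as concatenations of short
words.

\section{Dynamics on ticker tapes}\label{sec:tapes}

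\subsection{The recurrence}

Fix $n\geq2$. Each toggle is an involution on the independent sets of $\calc_n$,
so $\tau$ permutes them. The \dfn{ticker tape} of an independent set $x$ is the
periodic sequence $X=(X_k)_{k\in\zz}$ whose $i$th \dfn{row}
$X_{in+1}\cdots X_{in+n}$ is $\tau^i(x)$. A position $k$ is \dfn{live} if $X_k=1$.

\begin{lemma}\label{lem:recurrence}
A binary sequence $X$ is a ticker tape if and only if, for all $k\in\zz$,
\begin{equation}\label{eq:rec}
X_{k+n}=1\iff X_k=X_{k+1}=X_{k+n-1}=0.
\end{equation}
\end{lemma}

\begin{proof}
The bit $X_{k+n}$ is produced by toggling vertex $k$ at a moment when the vertices
$k,\dots,k+n-1$ (modulo $n$) hold the bits $X_k,\dots,X_{k+n-1}$. This gives
Eq.~\eqref{eq:rec}. Conversely, Eq.~\eqref{eq:rec} forbids two live positions at
distance $1$ or $n-1$, so every row is an independent set. It then says that each
row is the image of the previous one under $\tau$.
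\end{proof}

In particular, a shift of a ticker tape is again a ticker tape.

\subsection{Blocks and codes}

A \dfn{block} is a word
\[
B(a,b,e)=(10)^a\,1\,0^{2b+2+e},\qquad a,b\in\zz_{\geq0},\quad e\in\{0,1\};
\]
its length is $2a+2b+3+e$. In a bi-infinite concatenation of blocks, the blocks
begin exactly at the $1$s that follow $00$. The decomposition is therefore unique,
up to a shift in the numbering of the blocks.

Every ticker tape is such a concatenation. Indeed, by Eq.~\eqref{eq:rec}, it
contains a $1$, hence also $00$, and it avoids $11$. Being periodic, it contains
$001$ infinitely often in both directions, and cutting before the $1$ of each
occurrence leaves blocks.

\begin{lemma}[Block lemma]\label{lem:block}
Let $X$ be a concatenation of blocks $B(a_i,b_i,e_i)$, $i\in\zz$, where block $i$
begins at position $p_i$. Then $X$ is a ticker tape if and only if there is an
integer $\alpha\geq1$ such that, for all $i$,
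\begin{align}
(a_{i+\alpha},\,b_{i+\alpha},\,e_{i+\alpha})&=(b_i,\,a_{i+1},\,e_i),\label{eq:shape}\\
p_{i+\alpha}&=p_i+2a_i+n+1.\label{eq:place}
\end{align}
\end{lemma}

\begin{proof}
Write a binary sequence $Y$ under $X$ according to the rule
\[
Y_k=1\iff X_k=X_{k+1}=Y_{k-1}=0.
\]
The rule puts a $0$ under each $1$ of $X$. Under a maximal run of $z$ zeros, it
then puts $(10)^{\lfloor z/2\rfloor}$, followed by one more $0$ if $z$ is odd. So
there is exactly one such $Y$, and by Lemma~\ref{lem:recurrence}, $X$ is a ticker
tape if and only if $X_{k+n}=Y_k$ for all $k$.

The last run of zeros in block $i$ begins at $p_i+2a_i+1$. From there until just
before the last run of zeros in block $i+1$, the two sequences read
\[
\begin{array}{c|c|c|c}
X & 0^{2b_i+2} & 0^{e_i} & (10)^{a_{i+1}}\,1\\[2pt]
Y & (10)^{b_i+1} & 0^{e_i} & 0^{2a_{i+1}+1}
\end{array}
\]
and the lower word is $B(b_i,a_{i+1},e_i)$. Thus $Y$ is the concatenation of these
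blocks, beginning at the positions $p_i+2a_i+1$. By uniqueness of the
decomposition, moving $Y$ to the right by $n$ places gives $X$ if and only if
Eqs.~\eqref{eq:shape} and~\eqref{eq:place} hold for some $\alpha\in\zz$. Since the
$p_i$ increase, Eq.~\eqref{eq:place} forces $\alpha\geq1$.
\end{proof}

\begin{definition}
Let $\alpha\geq1$, and put $m=2\alpha-1$. A \dfn{code} of size $\alpha$ is a pair
of cyclic sequences $a\colon\zz_m\to\zz_{\geq0}$ and $e\colon\zz_\alpha\to\{0,1\}$
such that
\begin{equation}\label{eq:code}
2\sum_{j\in\zz_m}a_j+\sum_{j\in\zz_\alpha}(3+e_j)=n+1.
\end{equation}
Two codes of the same size are \dfn{equivalent} if they differ by rotating $a$ and
rotating $e$, possibly by different amounts.
\end{definition}

\begin{theorem}\label{thm:codes}
Sending a code to the concatenation of the blocks $B(a_i,a_{i+\alpha},e_i)$,
$i\in\zz$, is a bijection from codes up to equivalence to ticker tapes up to shift.
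\end{theorem}

\begin{proof}
Eq.~\eqref{eq:shape} says precisely that $b_i=a_{i+\alpha}$,
$a_{i+2\alpha}=a_{i+1}$, and $e_{i+\alpha}=e_i$ for all $i$. The last two
conditions make $a$ a function on $\zz_m$ and $e$ a function on $\zz_\alpha$. When
all three hold, adding the lengths of $\alpha$ consecutive blocks gives
\[
p_{i+\alpha}-p_i-2a_i
=\sum_{j=i}^{i+\alpha-1}(2a_j+2a_{j+\alpha}+3+e_j)-2a_i
=2\sum_{j=i+1}^{i+m}a_j+\sum_{j=i}^{i+\alpha-1}(3+e_j),
\]
so Eq.~\eqref{eq:place} is the same as Eq.~\eqref{eq:code}. By the block lemma,
the sequences that come from codes are exactly the ticker tapes.

A tape determines $\alpha$ by Eq.~\eqref{eq:place}, and it determines $a$ and $e$
up to an arbitrary common shift of the index. Since $\gcd(m,\alpha)=1$, the
Chinese remainder theorem shows that common shifts realize all pairs of rotations.
\end{proof}

Our running example has $\alpha=2$, $a=(2,1,0)$, and $e=(1,0)$, and
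Eq.~\eqref{eq:code} reads $6+7=13$.

\section{Classification of the dynamics}\label{sec:classification}

It remains to put Theorem~\ref{thm:codes} into the language of \cite{DJMM}. Fix a
ticker tape, with the notation above. Its live positions are
\[
[i,r]:=p_i+2r,\qquad i\in\zz,\quad 0\leq r\leq a_i.
\]

\subsection{Snakes in block coordinates}

The \dfn{successor} $s(k)$ of a live position $k$ is whichever of $k+2$ and
$k+n+1$ is live, and the step to it has \dfn{type} $E$ or $D$, respectively. The
\dfn{co-successor} $c(k)$ is whichever of $k+2n-1$ and $k+2n-2$ is live, and the
step to it has type $S$ or $L$, respectively. The two candidates differ by $n-1$
or by $1$, so at most one is live. The next lemma shows that one always is.

\begin{lemma}\label{lem:steps}
We have
\[
s[i,r]=\begin{cases}[i,r+1]&\text{if }r<a_i\quad(\text{type }E),\\
[i+\alpha,0]&\text{if }r=a_i\quad(\text{type }D),\end{cases}
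\qquad\qquad c[i,r]=[i+m,r].
\]
The last step has type $S$ if $e_{i-1}=0$ and type $L$ if $e_{i-1}=1$.
\end{lemma}

\begin{proof}
The first case for $s$ is clear, and the second is Eq.~\eqref{eq:place}. Applying
Eq.~\eqref{eq:place} twice, starting from block $i-1$, gives
\[
p_{i+m}=p_{i-1}+2a_{i-1}+2b_{i-1}+2n+2=p_i+2n-1-e_{i-1}.
\]
Since $a_{i+m}=a_i$, the position $[i,r]+2n-1-e_{i-1}$ is the live position
$[i+m,r]$.
\end{proof}

As $a_{i+m}=a_i$, these formulas show that $s$ and $c$ are commuting bijections.
They generate the \dfn{snake group} $G$. The orbits of $s$ are called
\dfn{snakes}, and those of $c$ are called \dfn{co-snakes}. The snake of $[i,r]$ is
labeled by $i\bmod\alpha$, and its co-snake by the pair $(i\bmod m,\,r)$. Hence
there are $\alpha$ snakes and $\beta:=\sum_{j\in\zz_m}(a_j+1)$ co-snakes, and
\begin{itemize}
\item[$(*)$] the type of the $s$-step from $k$ depends only on the co-snake of
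$k$, and the type of the $c$-step from $k$ depends only on the snake of $k$.
\end{itemize}

\begin{proposition}[{\cite[Proposition~2.10]{DJMM}}]\label{prop:torsor}
The map $s$ permutes the co-snakes in one cycle, and $c$ permutes the snakes in
one cycle. The live positions form a torsor for $G$ (that is, $G$ acts on them
simply transitively), and
\[
G=\langle s,c\mid sc=cs,\ s^\beta=c^\alpha\rangle.
\]
\end{proposition}

\begin{proof}
The claim about $c$ holds because $m\equiv-1\pmod\alpha$. Starting at $[0,0]$, the
map $s$ runs through the blocks $0,\alpha,\dots,(m-1)\alpha$, whose numbers
represent each residue modulo $m$ once. It thus meets every co-snake once, and
after $\beta$ steps it arrives at $[m\alpha,0]=c^\alpha[0,0]$. This proves the
claim about $s$ and shows that $G$ is transitive.

A transitive abelian group of permutations is simply transitive, since an element
that fixes $k$ fixes every image of $k$. In particular, $s^\beta=c^\alpha$.
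Finally, suppose $s^uc^v=1$. Then $s^u$ fixes each co-snake, so $u=t\beta$ for
some $t\in\zz$. Now $c^{t\alpha+v}=1$, so $v=-t\alpha$, and the relation follows
from the given ones.
\end{proof}

Fix a live position $k$, and put $U_u=s^u(k)-k$ and $V_v=c^v(k)-k$. By $(*)$, the
snakes through $k$ and $c^v(k)$ take the same steps from these two positions, so
\begin{equation}\label{eq:sumset}
s^uc^v(k)=k+U_u+V_v\qquad\text{for all }u,v\in\zz.
\end{equation}

\subsection{Slithers and co-slithers from codes}

The \dfn{slither} from a live position $k$ lists the types of the first $\beta$
steps of $s$ from $k$. The \dfn{co-slither} lists the types of the first $\alpha$
steps of $c$. By $(*)$ and Proposition~\ref{prop:torsor}, these words repeat along
the whole snake and co-snake, and replacing $k$ by $s^uc^v(k)$ rotates them by $u$
and $v$ places, respectively. As cyclic words, they depend only on the tape.

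\begin{definition}
Take a word with $\beta_D$ letters $D$ and $\beta_E$ letters $E$, and a word with
$\alpha_S$ letters $S$ and $\alpha_L$ letters $L$. The pair is \dfn{feasible} if
\[
\beta_D=2(\alpha_S+\alpha_L)-1\qquad\text{and}\qquad
2\beta_E+3\alpha_S+4\alpha_L=n+1.
\]
\end{definition}

\begin{theorem}[{\cite[Corollary~3.9 and Theorem~3.11]{DJMM}}]\label{thm:main}
Taking the slither and co-slither is a bijection from ticker tapes up to shift to
feasible pairs of cyclic words. Moreover, each feasible pair of ordinary words is
the slither and co-slither from position $1$ of exactly one ticker tape with
$X_1=1$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:steps}, the slither and co-slither from $[0,0]$ are
\[
E^{a_0}D\,E^{a_\alpha}D\,\cdots\,E^{a_{(m-1)\alpha}}D
\qquad\text{and}\qquad e_{-1}e_{-2}\cdots e_{-\alpha},
\]
where $0$ stands for $S$ and $1$ for $L$. Since $\alpha$ is invertible modulo $m$,
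the first formula is a bijection from sequences $a$ up to rotation to cyclic words
with exactly $m$ letters $D$. The second is a bijection from sequences $e$ up to
rotation to cyclic words of length $\alpha$. They turn $m=2\alpha-1$ and
Eq.~\eqref{eq:code} into the two conditions for feasibility, so the first claim is
Theorem~\ref{thm:codes}.

For the second claim, a suitable choice of $s^uc^v[0,0]$ gives any prescribed
rotations of the two words, and we may shift this position to $1$. The tape is
unique because the words determine all $U_u$ and $V_v$, and hence, by
Eq.~\eqref{eq:sumset}, all live positions.
\end{proof}

In our running example, the slither from $[0,0]$ is $E^2D\,E^0D\,E^1D=EEDDED$, and
the co-slither is $SL$.

\begin{remark}
The tilings of \cite{DJMM} appear when $X_{in+j}$ is drawn at $(i,j)\in\zz^2$ and
the steps $E,D,S,L$ are lifted to $(0,2)$, $(1,1)$, $(2,-1)$, $(2,-2)$. By $(*)$,
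the lifts $\hat s$ and $\hat c$ commute and trace out parallelograms. By
feasibility, $\hat s^{\beta}\hat c^{-\alpha}$ is translation by $(-1,n)$, whose
orbits are the fibers of $(i,j)\mapsto in+j$. Proposition~\ref{prop:torsor}
therefore also shows that the live points of the plane form a $\zz^2$-torsor.
\end{remark}

\section{Orbit sizes and finite quotients}\label{sec:finite}

Adding up the steps of a slither, we see that $s^\beta=c^\alpha$ is translation by
the \dfn{scale}
\[
\sigma=2\beta_E+(n+1)\beta_D.
\]
The \dfn{degree} $d$ is the length of the slither divided by its least period as a
cyclic word. The \dfn{co-degree} $d'$ is defined in the same way from the
co-slither.

\begin{corollary}[{\cite[Theorem~2.25 and Corollary~2.26]{DJMM}}]
The least period of the ticker tape is $T=\sigma/(dd')$, and the corresponding
$\tau$-orbit has size $T/\gcd(T,n)$.
\end{corollary}

\begin{proof}
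The sequence $j\mapsto a_{j\alpha}$ has least period $m/d$. So does $a$, because
multiplication by $\alpha$ maps each subgroup of $\zz_m$ onto itself. The sequence
$e$ has least period $\alpha/d'$. These periods are coprime, so the sequence of
blocks has least period $m\alpha/(dd')$. A translation that preserves the tape
carries blocks to blocks, and $m\alpha$ consecutive blocks have length $\sigma$
because $c^\alpha[i,0]=[i+m\alpha,0]$. This gives $T$. The orbit size is the least
$\ell>0$ with $T\mid\ell n$.
\end{proof}

In our running example, $\sigma=45$ and $d=d'=1$, so the orbit has size $15$.

An \dfn{orbit table} is the tape read modulo a positive common multiple $N$ of $T$
and $n$. Let $\eta$ be its number of live positions. Translation by $N$ commutes
with $s$ and $c$, so they induce permutations $\bar s$ and $\bar c$ of these
positions, with $\bar\alpha$ and $\bar\beta$ cycles, say. The group $\overline G$
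that they generate is the \dfn{ouroboros group}.

\begin{corollary}[{cf.\ \cite[Theorem~4.2]{DJMM}}]
The live positions of an orbit table form a torsor for $\overline G$, and
\[
\overline G=\big\langle \bar s,\bar c\ \big|\ \bar s\bar c=\bar c\bar s,\
\bar s^{\beta}=\bar c^{\alpha},\
\bar s^{\eta/\bar\alpha}=\bar c^{\eta/\bar\beta}=1\big\rangle.
\]
\end{corollary}

\begin{proof}
The group $\overline G$ is abelian and transitive, hence simply transitive. So it
has order $\eta$, its generators have orders $\eta/\bar\alpha$ and
$\eta/\bar\beta$, and the relations hold. It suffices to show that the presented
group has order at most $\eta$. That group is $\zz^2$ modulo the vectors
$(\beta,-\alpha)$, $(\eta/\bar\alpha,0)$, and $(0,\eta/\bar\beta)$, so its order
divides the determinants $\eta\alpha/\bar\alpha$ and $\eta\beta/\bar\beta$.

Translation by $N$ has the form $[i,r]\mapsto[i+t,r]$. It identifies the snakes in
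groups of size $\alpha/\gcd(\alpha,t)$ and the co-snakes in groups of size
$m/\gcd(m,t)$. These sizes equal $\alpha/\bar\alpha$ and $\beta/\bar\beta$, and
they are coprime. Thus the order divides $\eta$.
\end{proof}

\begin{remark}
The arXiv version of \cite[Theorem~4.2]{DJMM} also identifies $\overline G$ with
$\zz_{\bar\beta}\times\zz_{\eta/\bar\beta}$. We omit this identification because it
can fail. For $n=4$, the tape with repeating block $1010000$, and $N=28$, we have
$\eta=8$, $\bar\alpha=1$, and $\bar\beta=2$. Here $\overline G\cong\zz_8$, which
is not $\zz_2\times\zz_4$.
\end{remark}

\section{Periods of sum vectors}\label{sec:sums}

For $j\in\zz_n$, let $\Sigma_j$ be the number of sets in a given $\tau$-orbit that
contain vertex $j$. Let $\lambda$ be the least period of the \dfn{sum vector}
$(\Sigma_j)_{j\in\zz_n}$, so that $\lambda\mid n$. If $N$ is $n$ times the size of
the orbit, then $\Sigma_j$ counts the live positions modulo $N$ that are congruent
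to $j$ modulo $n$. Hence $\lambda$ divides every period of the tape, including
$\sigma$. Put
\[
w=\beta_D+2\beta_E\qquad\text{and}\qquad h=\alpha_S+2\alpha_L.
\]
By feasibility, $w$ is odd and $w+h=n$. Since $\sigma\equiv w\pmod n$, we get
\begin{equation}\label{eq:divides}
\lambda\mid\gcd(w,h).
\end{equation}
This bound comes from \cite[Section~5]{DJMM}, as do the treatment of $\beta_E=0$
and the choice of letter counts in the proof of Theorem~\ref{thm:sums}. In that
paper, the bound is attained by computing the sum vectors of two families of
tapes. The next lemma avoids those computations.

\begin{lemma}\label{lem:swap}
Let $\beta_E,\alpha_S,\alpha_L$ be positive integers with
$2\beta_E+3\alpha_S+4\alpha_L=n+1$. Then some ticker tape with these letter counts
has $\lambda=\gcd(w,h)$.
\end{lemma}

\begin{proof}
Let $g=\gcd(w,h)$. By Theorem~\ref{thm:main} and Eq.~\eqref{eq:divides}, we may
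assume $g>1$. Let $\zeta$ be a primitive $g$th root of unity, so that
$\zeta^n=\zeta^\sigma=1$. Take any tape with the given letter counts and $X_1=1$,
and let $F$ be the sum of $\zeta^k$ over the live positions $k$ modulo $\sigma$.
Summing over the live positions modulo $N\sigma$ in two ways gives
$NF=\sigma\sum_j\Sigma_j\zeta^j$. The right side is unchanged when multiplied by
$\zeta^\lambda$. So if $F\neq0$, then $g\mid\lambda$, and $\lambda=g$.

By Proposition~\ref{prop:torsor}, the positions $s^uc^v(1)$ with $0\leq u<\beta$
and $0\leq v<\alpha$ represent each live position modulo $\sigma$ once. Thus,
Eq.~\eqref{eq:sumset} gives
\[
F=\zeta\,\Bigg(\sum_{u=0}^{\beta-1}\zeta^{U_u}\Bigg)
\Bigg(\sum_{v=0}^{\alpha-1}\zeta^{V_v}\Bigg).
\]
The first sum depends only on the slither from $1$, and the second only on the
co-slither. Compare two slithers that begin with $DE$ and $ED$ and agree
afterwards. Only the term $u=1$ changes, so their sums differ by
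$\zeta-\zeta^2\neq0$, and one of the sums is nonzero. In the same way, exchanging
an initial $SL$ for $LS$ changes the second sum by $\zeta^{-2}-\zeta^{-1}\neq0$.
Theorem~\ref{thm:main} lets us choose the two words independently, so we can make
$F\neq0$.
\end{proof}

\begin{theorem}[{\cite[Corollary~5.4 and Theorems~5.5 and~5.6]{DJMM}}]\label{thm:sums}
A positive integer $\lambda$ is the least period of the sum vector of some
$\tau$-orbit for $\calc_n$ if and only if either $\lambda=1$, or $\lambda$ is an
odd divisor of $n$ with $n\geq4\lambda$.
\end{theorem}

\begin{proof}
Suppose a sum vector has least period $\lambda>1$. By Eq.~\eqref{eq:divides},
$\lambda$ is odd. If $\beta_E=0$, then $s$ is translation by $n+1$, so $\lambda$
divides both $n$ and $n+1$, which is impossible. Hence
$w\geq2\alpha+1>h\geq\lambda$. As $w$ is an odd multiple of $\lambda$, we get
$w\geq3\lambda$ and $n=w+h\geq4\lambda$.

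Conversely, there is always a feasible pair with co-slither $S$ (for even $n$) or
$L$ (for odd $n$). It has $\gcd(w,h)=1$, so it gives period $1$. Now let
$\lambda\geq3$ be an odd divisor of $n$ with $n\geq4\lambda$. Choose $h=\lambda$
if $n$ is even, and $h=2\lambda$ if $n$ is odd, in which case $n\geq5\lambda$.
Either way, $n-h$ is odd, $\gcd(n,h)=\lambda$, and $n-2h\geq3$. Write
$h=\alpha_S+2\alpha_L$ with $\alpha_S\in\{1,2\}$, so that $\alpha_L\geq1$. Then
\[
n+1-3\alpha_S-4\alpha_L=n+1-2h-\alpha_S
\]
is positive and even. Call it $2\beta_E$, and apply Lemma~\ref{lem:swap}.
\end{proof}

In our running example, $w=9$ and $h=3$. The positions $1+U_u$ for $0\leq u<6$ are
$1,3,5,18,31,33$, while $V_0=0$ and $V_1=23$. Of the $12$ sums $1+U_u+V_v$, there
are $3$, $4$, and $5$ in the classes $1$, $2$, and $0$ modulo $3$. This is the
repeating pattern of the sum vector $345345345345$.

\section{Concluding remarks}\label{sec:conclusion}

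All of the results above come from the rule
$(a_i,b_i,e_i)\mapsto(b_i,a_{i+1},e_i)$. In one round of toggles, the interleaved
sequence $\dots,a_0,b_0,a_1,b_1,\dots$ advances by one term, while the parities
$e_i$ stay in place. This is why the periods $2\alpha-1$ and $\alpha$ appear, and
their coprimality accounts both for the transitivity of the snake group and for
the freedom to rotate the slither and co-slither separately. Torsor structures for
toggling on distance-$2$ cycle graphs are reported in \cite[Section~6]{DJMM}. It
would be interesting to know whether they also come from a decomposition into
blocks whose parameters are merely moved by toggling.

\end{document}
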